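\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\F{\mathbb F}
\def\G{\Gamma}
\def\g{\gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\no{\noindent}
\def\pf{\no{\it Proof. }}
\def\hal{\hfill$\Box$\par\vspace{2mm}}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A simpler proof of the classification of insoluble $\frac12$-transitive linear groups of coprime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liebeck, Praeger and Saxl finished the classification of the $\frac12$-transitive linear groups by determining the insoluble ones whose order is prime to the characteristic. We give a simpler proof of their theorem, based on comparing vector stabilizers inside small subspaces. It replaces all of their computer calculations by short arguments, and it does not use the classification of the soluble examples.
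\end{abstract}

\section{Introduction}

Let $V$ be a finite vector space over $\F_p$, with $p$ prime, and let $V^\sharp=V\setminus\{0\}$. A subgroup $G$ of $GL(V)$ is {\it $\frac12$-transitive} when its orbits on $V^\sharp$ have a common size, and {\it semiregular} when that size is $|G|$. These groups matter because they are the point-stabilizers of the affine $\frac32$-transitive permutation groups, in the sense of Wielandt \cite[\S10]{W}. Every other $\frac32$-transitive group is a Frobenius group or one of the almost simple groups listed in \cite{BGLPS}.

Passman \cite{P67,P69} found the soluble $\frac12$-transitive linear groups, and those of order divisible by $p$ were found in \cite{GLPST}. The remaining case is the main theorem of Liebeck, Praeger and Saxl \cite{LPS}, which we prove here.

\begin{theorem}\label{main}
An insoluble $\frac12$-transitive $p'$-subgroup $G$ of $GL(V)=GL_d(p)$ satisfies one of the following:
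\begin{itemize}
\item[(i)] $G$ is semiregular on $V^\sharp$;
\item[(ii)] $p^d\in\{11^2,19^2,29^2\}$ and $G$ has a normal subgroup $R\cong SL_2(5)$;
\item[(iii)] $p^d=13^4$, $G\le\G L_2(169)$ and $G$ has a normal subgroup $R\cong SL_2(5)$.
\end{itemize}
The examples that are not semiregular are exactly those in Table $\ref{ex}$, where $Z_n$ is the group of scalars of order $n$, and the last group is generated by $Z_{28}R$ and a semilinear involution normalizing $R$.
\end{theorem}

\begin{table}[ht]
\caption{The examples that are not semiregular}\label{ex}
\[
\begin{array}{|l|l|l|l|l|}
\hline
p^d & G & |G| & \hbox{orbit size} & \hbox{orbits on }V^\sharp\\
\hline
11^2 & Z_{10}R & 600 & 120 & 1\\
19^2 & Z_6R & 360 & 120 & 3\\
 & Z_{18}R & 1080 & 360 & 1\\
29^2 & Z_4R & 240 & 120 & 7\\
 & Z_{28}R & 1680 & 840 & 1\\
13^4 & (Z_{28}R).2 & 3360 & 1680 & 17\\
\hline
\end{array}
\]
\end{table}

\no{\bf Remarks } 1. The proof in \cite{LPS} uses Passman's classification of the soluble examples and his bounds on normal $2$-subgroups, subgroup lists for $O_8^\pm(2)$ and $Sp_6(2)$, Brauer character tables, and a series of Magma computations. None of these is needed here. Apart from textbook results, we quote two theorems, both also used in \cite{LPS}: Passman's result on imprimitive groups, and the Goodwin--K\"ohler--Pahlings theorem on regular orbits. The latter depends on the classification of finite simple groups and on computation. It enters only at the last step, through a divisibility test.

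\vspace{2mm}
\no 2. The method is to find a small subspace that is invariant under the stabilizers of most of its vectors, and to count inside it. A normal $2$-subgroup of any size is handled in dimension $2$ or $4$, and a reducible normal $SL_2(5)$ in the space of $2\times2$ matrices. Tensor products with three or more factors are excluded together, by looking at tangent vectors.

\vspace{2mm}
\no 3. Several ideas are borrowed. Restriction to an irreducible submodule of a normal subgroup, and the comparison (\ref{powers}) below, come from \cite{LPS}. The description of stabilizers of $2\times 2$ matrices is in \cite[\S4]{GLPST}. Comparing the stabilizers of $x$, $y$ and $x+y$, and bounding a normal $2$-subgroup by divisibility and by counting involutions, go back to Passman \cite{P67,P69}; Lemma \ref{odd} is a case of \cite[Theorem A]{P69}. The fact that a tangent tensor determines its point of tangency is known in geometry (see \cite[\S4]{BOS}).

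\vspace{2mm}
The proof of Theorem \ref{main} occupies Section \ref{proof}. The full lists of $\frac12$-transitive and $\frac32$-transitive groups then follow as in \cite[Corollaries 2 and 3]{LPS}.

\section{Proof of Theorem \ref{main}}\label{proof}

Groups act on the right. For a subspace $Y$, we write $G_Y$ for its setwise stabilizer and $G^Y$ for the group that $G_Y$ induces on $Y$. A {\it point} is a $1$-space over the field $K$ under discussion. We refer to the following hypothesis as (H):
\begin{quote}
$p$ is odd, $G\le GL(V)$ is a $p'$-group, and the stabilizers in $G$ of all nonzero vectors have the same order $h>1$.
\end{quote}
For $p>5$, an irreducible $\F_pSL_2(5)$-module is {\it natural} if it has dimension $2$ over its endomorphism field. That field is $K=\F_p(\sqrt5)$, and its order $q\in\{p,p^2\}$ is $11$, $19$ or at least $29$. The group $SL_2(5)$ is semiregular on a natural module.

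We first state the results that we quote.

\begin{prop}\label{known}
\begin{itemize}
\item[(i)] {\rm (Zassenhaus; see \cite[Theorem 18.6]{Pbk})} A nontrivial perfect semiregular subgroup of $GL(V)$ is isomorphic to $SL_2(5)$, and its irreducible submodules are natural.
\item[(ii)] {\rm (Passman \cite[Theorem II]{P68})} A $\frac12$-transitive group that is imprimitive as a linear group is semiregular or soluble.
\item[(iii)] {\rm (Dickson; see \cite[II.8]{Hu})} Let $q$ be a power of $p>5$. A $p'$-subgroup of $PSL_2(q)$ is cyclic, dihedral of order at most $q+1$, $A_4$, $S_4$ or $A_5$. For each prime $r\ne p$ dividing $|PSL_2(q)|$, the subgroups of order $r$ in $PSL_2(q)$ are conjugate in $PGL_2(q)$, and number at least $q(q-1)/2$. In $PGL_2(q)$, the subgroups $A_5$ are conjugate and self-normalizing, and a $p'$-subgroup fixing a point is cyclic.
\end{itemize}
\end{prop}

\begin{prop}\label{kp} {\rm (\cite{Go}, \cite[Theorem 2.2]{KP})}
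Let $X\le GL(U)=GL_n(p)$ be a $p'$-group with an irreducible quasisimple normal subgroup $R$, where $U$ is not a natural module for $R\cong SL_2(5)$. If $X$ has no regular orbit on $U$, then either
\begin{itemize}
\item[(i)] $R=A_l$ with $l<p$, and $U$ is the deleted permutation module; or
\item[(ii)] $(R,n,p)$ is in Table $\ref{kptab}$, and $|X_u|$ divides $s$ for some $u\in U^\sharp$.
\end{itemize}
\end{prop}

\begin{table}[ht]
\caption{Exceptions in Proposition \ref{kp}(ii). The last column, added for later use, is a prime power dividing $|R|$ but not $s(p^n-1)$.}\label{kptab}
\[
\begin{array}{|l|l|l|l|l|}
\hline
R & n & p & s & \\
\hline
A_5,\ L_2(7) & 3 & 11 & 2 & 3\\
L_2(7) & 6 & 5 & 2 & -\\
2.A_6 & 4 & 7 & 3 & -\\
3.A_6 & 3 & 19,31 & 2,2 & 2^3\\
2.A_7 & 4 & 11 & 3 & 7\\
U_3(3) & 6 & 5 & 6 & 2^5\\
U_3(3) & 7 & 5 & 2 & 2^5\\
U_4(2) & 5 & 7,13,19 & 24,4,2 & 3^4\\
U_4(2) & 6 & 7,11,13 & 12,4,2 & 3^4\\
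2.U_4(2) & 4 & 7,13,31,37 & 72,18,3,2 & 3^4\\
2.U_4(2) & 4 & 19 & 9 & 2^5\\
6.U_4(3) & 6 & 13,19,31,37 & 48,12,4,2 & 3^5\\
U_5(2) & 10 & 7 & 4 & 3^2\\
Sp_6(2) & 7 & 11,13,17,19 & 8,4,2,2 & 3^4\\
2.\Omega_8^+(2) & 8 & 11,13,17,19,23 & 48,24,6,4,2 & 3^4\\
2.J_2 & 6 & 11 & 6 & 2^5\\
\hline
\end{array}
\]
\end{table}

The list is also reproduced in \cite[\S4]{HP}. That version has entries for natural modules as well, but lacks the one of order $13^4$. We use none of those entries, and treat natural modules directly.

\vspace{2mm}
The next observation is used throughout. Given a nonzero subspace $Y$, call $v\in Y^\sharp$ {\it generic} in $Y$ if $G_v\le G_Y$.

\begin{lem}\label{local}
Suppose that all stabilizers $G_v$ $(v\in V^\sharp)$ have order $h$. Let $B=G^Y$, and let $c$ be $h$ divided by the order of the pointwise stabilizer of $Y$.
\begin{itemize}
\item[(i)] For $y\in Y^\sharp$, $|B_y|$ divides $c$, with equality if $y$ is generic. So if $Y$ has a generic vector, then $|B|/c$ divides the size of every $B$-orbit on $Y^\sharp$.
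\item[(ii)] Let $N\triangleleft G$. If $Y$ is the $N$-submodule generated by $v$, or if $Y=C_V(N_v)$, then $v$ is generic in $Y$. In particular, $G^U$ is $\frac12$-transitive for every irreducible $N$-submodule $U$.
\end{itemize}
\end{lem}

\pf The group $B_y$ is $G_y\cap G_Y$ modulo the pointwise stabilizer of $Y$, which gives (i). In (ii), $G_v$ normalizes both $N$ and $N_v$. \hal

Next we settle the case that produces the examples. Let $R\cong SL_2(5)$ act on a natural module, and put $\bar R=R/\{\pm1\}$. By Proposition \ref{known}(iii), all copies of $SL_2(5)$ in $GL_2(K)$ are conjugate, and the normalizer of $R$ there is $K^*R$. If $q=p^2$, then the Frobenius map changes the traces of elements of order $5$. So the normalizer of $R$ in $\G L_2(K)$ induces $S_5$ on $R$, and the odd permutations come from its non-linear elements.

Let $D$ be a $p'$-subgroup of $PSL_2(q)$ and $r\in\{2,3,5\}$. Write $n_r(D)$ for the number of subgroups of order $r$ in $D$, and $\pi_r(D)$ for the proportion of $v\in GL_2(K)$ such that $r$ divides $|\bar R^v\cap D|$. Proposition \ref{known}(iii) shows that $\pi_r(D)>0$ if $r$ divides $|D|$, and that
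\begin{equation}\label{pi}
\pi_r(D)\le\frac{2\,n_r(\bar R)\,n_r(D)}{q(q-1)},\qquad\hbox{where } n_r(\bar R)=15,10,6\hbox{ for }r=2,3,5.
\end{equation}
In particular $\pi_5(D)\le 36/55<1$.

\begin{prop}\label{sl25}
Let $G\le GL(V)$ be a $p'$-group with a normal subgroup $R\cong SL_2(5)$, and suppose that $V$ is a direct sum of isomorphic natural $R$-modules. Then {\rm (H)} holds if and only if $G$ is as in Table $\ref{ex}$.
\end{prop}

\pf We begin by showing that (H) forces $R$ to be irreducible. Suppose not, and let $Y$ be the sum of two distinct irreducible $R$-submodules. Identify $Y$ with $M_2(K)$, with $a\in R$ acting as $v\mapsto a^{-1}v$. An invertible matrix generates $Y$ as an $R$-module, so it is generic. Take $B$ and $c$ as in Lemma \ref{local}.

The $K$-linear elements of $B$ form a subgroup $B_0$ of index at most $2$. It consists of the maps $v\mapsto a^{-1}vb$ with $a\in R$ and $b\in C$, for some $p'$-subgroup $C$ of $GL_2(K)$. Such a map fixes an invertible $v$ precisely when $b=v^{-1}av$. Hence
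\[
(B_0)_v\cong\bar R^v\cap D,\qquad\hbox{where } D=(C\cap SL_2(K))/\{\pm1\}.
\]
As $|B_v|=c$ for every invertible $v$, each of $\pi_5(D)$ and $\pi_3(D)$ is $0$ or $1$. So $5$ does not divide $|D|$. Then $n_3(D)\le4$ and $\pi_3(D)\le40/55$, so $3$ does not divide $|D|$ either. Thus $D$ is cyclic or dihedral, and $|D|$ divides $4$ if $q=11$. By (\ref{pi}), $\pi_2(D)\le45/55$ if $q=11$, and otherwise
\[
\pi_2(D)\le\frac{15(q+3)}{q(q-1)}<1.
\]
Therefore $(B_0)_v=1$ for some invertible $v$, and $c\le2$.

Suppose that $c=2$. Then $q=p^2\ge49$, so $\pi_2(D)<\frac13$, and more than two thirds of the $(q^2-1)(q^2-q)$ invertible matrices are fixed by involutions in $B\setminus B_0$. These involutions induce transpositions on $R$, so there are at most $|B|/12$ of them, and each fixes $q^2-1$ nonzero matrices. By Lemma \ref{local}(i), $|B|/2$ divides both the number of invertible matrices and the number $(q^2-1)(q+1)$ of matrices of rank $1$. So $|B|\le4(q^2-1)$, and the involutions fix at most $(q^2-1)^2/3$ nonzero matrices in all. This is too few.

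Hence $c=1$, that is, $G_x$ fixes $Y$ pointwise for each $x\in Y^\sharp$. Take $x$ in an irreducible $R$-submodule. The subspaces $Y$ containing $x$ span $V$, so $G_x=1$, contrary to (H).

\vspace{2mm}
We may now assume that $V=K^2$. Then $G_0=G\cap GL_2(K)$ equals $ZR$, where $Z=G\cap K^*$. For $r\in\{2,3,5\}$, let $\Omega_r$ be the set of points fixed by an element of order $r$ in $\bar R$. It is empty unless $2r$ divides $q-1$, in which case it has $60/r$ points, each with stabilizer of order $r$ in $\bar R$. A nonzero vector has trivial stabilizer in $G_0$, unless it spans a point of some $\Omega_r$ and $2r$ divides $|Z|$. In that case its stabilizer has order $r$.

\vspace{2mm}
\no{\bf Case $G=G_0$. } Here (H) holds if and only if, for some $r$, we have $q+1=60/r$ and $2r$ divides $|Z|$. So $(q,r)=(11,5)$, $(19,3)$ or $(29,2)$, and we obtain the first five rows of Table \ref{ex}.

\vspace{2mm}
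\no{\bf Case $G\ne G_0$. } Now $q=p^2$ with $p\equiv\pm2\pmod5$, and both $\Omega_2$ and $\Omega_3$ are nonempty. Assume (H). Then $h$ divides both $4$ and $6$, so $h=2$. Every involution of $G$ other than $-1$ fixes $q-1$ nonzero vectors, so there are exactly $q+1$ such involutions. The number in $G_0$ is $30\epsilon$, where $\epsilon=1$ if $4$ divides $|Z|$ and $\epsilon=0$ otherwise. As $q+1>30$, there is an involution $\tau$ outside $G_0$. For $\lambda\in Z$ we have $(\lambda\tau)^2=\lambda^{p+1}$, so each of the ten transpositions is induced by $z=\gcd(|Z|,p+1)$ involutions. Thus
\[
p^2+1=10z+30\epsilon .
\]
This forces $p<17$. For $p=7$ the right side is $20$, $70$ or $110$, never $50$. So $p=13$, $z=14$ and $\epsilon=1$, whence $28$ divides $|Z|$. The orbit size $60|Z|$ divides $13^4-1=60\cdot28\cdot17$, and $|Z|$ divides $168$. Hence $|Z|=28$.

Conversely, let $p=13$ and $|Z|=28$. A semilinear map inducing a transposition on $R$ has square in $\F_p^*$, so some scalar multiple $\tau$ of it is an involution. The group $G=ZR\la\tau\ra$ has $170=q+1$ involutions other than $-1$. So (H) will follow once we know that $|G_v|\le2$ for all $v\in V^\sharp$.

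If this fails, then some $G_v$ has order $4$. It contains an involution $ia$, where $i\in\F_{13}$, $i^2=-1$ and $a\in R$ has order $4$. It also contains an element $g=\lambda\tau b$ with $\lambda\in Z$ and $b\in R$, and $g$ commutes with $ia$, hence with $a$. Now $g^2=\lambda^{14}(\tau b)^2$ lies in the semiregular group $R$, so $g^2=1$ and $g$ induces a transposition. Therefore $g$ normalizes the quaternion subgroup of $R$ containing $a$, and interchanges its other two subgroups of order $4$. If $e$ generates one of these, then $a=\pm ee^g$, and $a^g=\pm e^ge=-a$. This contradiction finishes the proof. \hal

We turn to normal subgroups of symplectic type. Let $E\triangleleft G$ be irreducible on $V$, and either extraspecial of odd exponent $r$, or of type $2^{1+2m}_\pm$ or $4\circ2^{1+2m}$ with $r=2$. Here $|E/Z(E)|=r^{2m}$. The space $V$ has dimension $r^m$ over $K={\rm End}_E(V)$, the field generated by the eigenvalues of $Z(E)$. Put $q=|K|$.

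Recall that a subgroup $A$ of $E$ fixes a nonzero vector if and only if $A\cap Z(E)=1$. Such an $A$ is elementary abelian, of order $r^j$ say. The largest possible $j$ is $m-1$ for $2^{1+2m}_-$, and $m$ otherwise. The $r^j$ weight spaces of $A$ are permuted regularly by $E/C_E(A)$. The group $D=C_E(A)/A$ has the same type as $E$, with $m-j$ in place of $m$, and it acts faithfully and irreducibly on $Y=C_V(A)$.

Once $A$ is chosen, we take $B=G^Y$ and $c$ as in Lemma \ref{local}. Then $B$ normalizes $D$. {\it Every $v\in Y$ with $D_v=1$ is generic}, because $E_v=A$.

\begin{lem}\label{odd}
If {\rm (H)} holds, then $r=2$.
\end{lem}

\pf Let $r$ be odd and take $|A|=r^{m-1}$, so that $D=\la a,e\ra$ has order $r^3$ and $\dim_KY=r$. The eigenspaces of a noncentral element of $D$ form a frame of $r$ points. There are $r+1$ such frames, belonging to $a$ and to the elements $a^ie$, and $B$ permutes them.

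Let $x\ne0$ be fixed by $a$, and put $y=xe$ and $v=x+y$. In the frame of $a$, the vector $v$ has two nonzero coordinates. For $f=a^ie$ we have $v=x(1+f)$. The images of $x$ under $\la f\ra$ span $Y$, and $-1$ is not an eigenvalue of $f$, so all $r$ coordinates of $v$ in the frame of $f$ are nonzero.

It follows that $D_v=1$, and that $B_v$ preserves the frame of $a$ and hence the pair $\{x,y\}$. So $c=|B_v|\le2|B_x\cap B_y|$. But the orbit of $y$ under $\la a\ra\le B_x$ has size $r$. Thus $|B_x|\ge r|B_x\cap B_y|>c$, contradicting Lemma \ref{local}(i). \hal

\begin{lem}\label{two}
If {\rm (H)} holds, $r=2$ and $m\ge2$, then $(m,p)=(2,3)$.
\end{lem}

\pf Suppose that $(m,p)\ne(2,3)$. We claim that $E$ has a regular orbit. If $E=2^{1+4}_-$, its ten noncentral involutions fix only $10(p^2-1)<p^4-1$ nonzero vectors. Otherwise a maximal $A$ has rank $j\ge2$. Let $\chi_1,\ldots,\chi_j$ generate its character group, and let $v$ have nonzero components in just the weight spaces of $1,\chi_1,\ldots,\chi_j$. No nontrivial translation preserves this set of characters, so $E_v\le C_E(A)$. Since $C_E(A)/A$ is semiregular on $C_V(A)$, we get $E_v\le A$, and then $E_v=1$.

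Hence $|E|$ divides the common orbit size of $G$. So it divides $q^{2^m}-1$, whose $2$-part is $2^{m-1}$ times that of $q^2-1$. This gives
\begin{equation}\label{div}
2^{m+2}\mid p^2-1\ \hbox{ if }E=2^{1+2m}_\pm,\qquad 2^{m+2}\mid q-1\ \hbox{ if }E=4\circ2^{1+2m}.
\end{equation}
In each case below we choose $A$ so that $D$ has a noncentral involution. Then $c$ is even, so {\it every vector in $Y^\sharp$ is fixed by an involution of $B$}.

\vspace{2mm}
\no{\bf Case $E=2^{1+2m}_+$. } Take $|A|=2^{m-1}$, so $D=D_8$ and $Y=\F_p^2$. Modulo scalars, $B$ embeds in ${\rm Aut}(D_8)\cong D_8$, whose five involutions fix at most ten points. So $p\le9$, and (\ref{div}) gives $p=7$ and $m=2$. The vectors of $V^\sharp$ fixed by some four-subgroup of $E$ fill $24$ points. They form a $G$-invariant set of size $144$, which is not divisible by $|E|=32$, a contradiction.

\vspace{2mm}
\no{\bf Case $E=4\circ2^{1+2m}$. } By (\ref{div}), $q\equiv1\pmod{16}$ and $p>5$. Take $|A|=2^{m-1}$, so $Y=K^2$ and $D=4\circ Q$ with $Q_8\cong Q\le SL_2(p)$. Call the six eigenspaces of the noncentral elements of $Q$ {\it vertices}. These are the points whose vectors are fixed by involutions of $D$. Modulo scalars, the linear part of $B$ lies in a subgroup $S_4$ of $PGL_2(p)$, whose nine involutions fix at most $18$ points.

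Suppose that $q=p^2$, so that $p\equiv3\pmod4$. Modulo scalars, $B\le S_4\times\la\sigma\ra$, with $\sigma$ the Frobenius map. Some point is fixed by no involution of $S_4$, so $4$ does not divide $c$. It follows that no non-linear involution of $B$ fixes a vertex. Indeed, it would fix a nonzero vector $x$ there, and then $4$ would divide $|B_x|$. Now $\sigma$ interchanges each of the three pairs of vertices. Every involution $t\in S_4$ commutes with an involution of the normal four-group other than itself, so $t$ interchanges one of these pairs, and $\sigma t$ fixes a vertex. Thus every non-linear involution of $B$ maps to $\sigma$, which fixes $p+1$ points. So $p^2+1\le18+p+1$, which is false.

Therefore $q=p=17$ and $m=2$. All nine involutions of $S_4$ must come from reflections in $B$, so $B$ induces $S_4$. The stabilizer in $S_4$ of a point that is not a vertex is cyclic and contains a transposition, so $c=2$. Some product of two reflections in $B$ maps to a $4$-cycle. It has determinant $1$, so it has an eigenvalue $\zeta$ of order $8$. If $B$ contained the scalar $\zeta$, then an element of order $4$ in $B$ would fix a nonzero vector. So $B$ has just four scalars, and $|B|=96$.

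As $E$ has $30$ noncentral involutions, we can choose $A=\la e\ra$ with $|G:G_Y|=|e^G|$ not divisible by $4$. The $G$-orbit of a generic vector then has size $48\,|G:G_Y|$, which is not divisible by $|E|=64$, a contradiction.

\vspace{2mm}
\no{\bf Case $E=2^{1+2m}_-$. } Take $|A|=2^{m-2}$, so $Y=\F_p^4$ and $D=2^{1+4}_-$. The noncentral involutions of $D$ are $\pm\g_1,\ldots,\pm\g_5$, where the $\g_i$ anticommute and have scalar product. Their fixed spaces cover $10(p+1)$ points. Call the other $(p+1)(p^2-9)$ points {\it ordinary}; their vectors are generic.

Modulo scalars, $B$ acts faithfully by conjugation on the span of the $\g_i$, as signed permutations of determinant $1$. Call the elements $\pm\g_i$ and $\pm\g_i\pm\g_j$ ($i\ne j$) {\it roots}. Conjugation by a root $w$ is minus the reflection in $w$. An involution $t\in B\setminus D$ has a $(-1)$-eigenspace of dimension $4$ or $2$ on this span, so $t$ is a scalar multiple of
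\begin{itemize}
\item[(a)] a root $\g_i\pm\g_j$ ($20$ possibilities up to scalars); or
\item[(b)] a product $ww'$ of two orthogonal roots ($10+60+60$ possibilities up to scalars, according as the signed permutation involves $0$, $1$ or $2$ transpositions).
\end{itemize}
Each possibility gives at most two involutions $t$. Each $t$ anticommutes with some root, so its fixed space contains exactly $p+1$ points. In (b), $t$ commutes with some $\g_i$, so at least two of these points are not ordinary. Hence
\[
(p+1)(p^2-9)\le40(p+1)+260(p-1).
\]
This is false for $p\ge17$, so $p=7$ by (\ref{div}).

Now (b) cannot occur, since $(ww')^2\in\{-1,-2,-4\}$ is not a square modulo $7$. There are $40(p+1)$ ordinary points. So $B$ contains all forty involutions of type (a), and a vector $v$ spanning an ordinary point is fixed by just one involution. Thus $B$ induces all $1920$ signed permutations of determinant $1$, and $2^8$ divides $|B|$. A Sylow $2$-subgroup of $B_v$ embeds in $S_5$ and has a unique involution, so its order is at most $4$. Therefore $64$ divides $|B|/c$. But $|B|/c$ divides $7^4-1=2400$ by Lemma \ref{local}(i), a contradiction. \hal

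We are ready to prove Theorem \ref{main}. Proposition \ref{sl25} shows that the groups in Table \ref{ex} are examples. Let $G$ be an insoluble $\frac12$-transitive $p'$-group that is neither semiregular nor in Table \ref{ex}, chosen with $d$ minimal. By the odd order theorem $p$ is odd, so (H) holds.

If $V=V_1\oplus V_2$ with the $V_i$ nonzero and $G$-invariant, then $G_{x+y}=G_x\cap G_y$ for $x\in V_1^\sharp$ and $y\in V_2^\sharp$. So all the stabilizers $G_x$ and $G_y$ coincide, and are trivial, contrary to (H). Hence $G$ is irreducible, and it is primitive by Proposition \ref{known}(ii). By Clifford's theorem, for each $N\triangleleft G$ the space $V$ is a direct sum of copies of a faithful irreducible $N$-module $U$. The group $G^U$ is $\frac12$-transitive by Lemma \ref{local}(ii).

\begin{lem}\label{comp}
The group $G$ has a quasisimple subnormal subgroup.
\end{lem}

\pf Suppose not. Let $Z$ be maximal among the abelian normal subgroups of $G$. Then $Z$ is cyclic, so $G_0=C_G(Z)$ is insoluble. Also $F=F(G_0)$ contains its centralizer in $G_0$.

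For each prime $r$, every characteristic abelian subgroup of $O_r(G_0)$ lies in $Z$, and so is cyclic and central. By P.~Hall's theorem \cite[III.13.10]{Hu}, either $O_r(G_0)\le Z$, or $O_r(G_0)=O_r(Z)E$ for a characteristic subgroup $E$ of one of the types considered above. We apply Lemmas \ref{odd} and \ref{two} to $G^U$, where $U$ is an irreducible $E$-submodule. This group satisfies (H) when $r$ is odd or $m\ge2$, since $E$ is then not semiregular.

Lemma \ref{odd} shows that $O_r(G_0)\le Z$ for odd $r$. So $F=ZE$ with $r=2$, and $G_0/F$ embeds in $Sp_{2m}(2)$. Insolubility gives $m\ge2$, and then $(m,p)=(2,3)$ by Lemma \ref{two}. But the $3'$-subgroups of $Sp_4(2)\cong S_6$ are soluble. \hal

Let $R_1,\ldots,R_k$ be the conjugates of a quasisimple subnormal subgroup of $G$, and let $N$ be their commuting product.

\begin{lem}\label{irr}
The group $N$ is irreducible on $V$.
\end{lem}

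\pf Let $U\ne V$ be an irreducible $N$-submodule. By the minimality of $d$, the group $G^U$ is semiregular or in Table \ref{ex}. In either case $N\cong SL_2(5)$ and $U$ is natural, using Proposition \ref{known}(i) in the first. This contradicts Proposition \ref{sl25}. \hal

Put $K={\rm End}_N(V)$. Then $V=U_1\otimes_K\cdots\otimes_KU_k$, with $U_i$ an absolutely irreducible $KR_i$-module, and $G$ acts semilinearly, permuting the factors (see \cite[(3.16), (3.17)]{As}). The traces of the $R_i$ on the $U_i$ together generate $K$. As $G$ is transitive on the $R_i$, the traces of each $R_i$ generate the same subfield, which must be $K$. So each $U_i$ is irreducible over $\F_p$, with endomorphism field $K$.

\begin{lem}\label{k2}
We have $k\le2$.
\end{lem}

\pf Suppose that $k\ge3$, and fix $x=u_1\otimes\cdots\otimes u_k\ne0$. Let $T_i$ be the subspace obtained by letting the $i$th factor range over $U_i$, and put $T=\sum T_i$. The $p'$-group $K^*G_{Kx}$ preserves $T$, so it preserves a complement $S$ to $Kx$ in $T$. Choose nonzero $y_i\in S\cap T_i$, and put $y=\sum y_i$ and $v=x+y$. Thus $y_i$ is obtained from $x$ by replacing $u_i$ by some $w_i\notin Ku_i$.

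We claim that $v$ determines $Kx$. Contract $v$ in the $i$th factor with a linear form $\phi$ on $U_i$. If $\phi(u_i)=0$, the result is decomposable or zero. If $\phi(u_i)\ne0$, take two further factors $j$ and $l$. In the result, the coefficients of the terms obtained by replacing $u_j$ by $w_j$, or $u_l$ by $w_l$, are nonzero. The coefficient of the term with both replacements is zero, so the result is not decomposable. Hence $v$ determines each $Ku_i$, as claimed.

It follows that $G_v$ preserves $Kx$ and $S$, so $G_v=G_x\cap G_y$. By (H), $G_v=G_x$, so $G_x$ fixes $y$. As $p$ is odd, the possible vectors $y$ span $S$ over $\F_p$. So $G_x$ fixes $x$ and every vector of $S$. It is therefore $K$-linear and trivial on every $T_i$. Hence it preserves each $U_i$ and acts on it by scalars. Thus $G_x=1$, contrary to (H). \hal

We can now finish. Suppose first that $R_1\cong SL_2(5)$ and $U_1$ is natural. Then $k=2$ by Proposition \ref{sl25}. We may identify $V$ with $M_2(K)$, with $N$ acting by $v\mapsto a^{-1}vb$ for $a,b\in R_1$. The identity matrix is fixed by a copy of $A_5$, so $5$ divides $h$. All elements of order $5$ in $G$ lie in $K^*N$, so $5$ divides $|\bar R_1^v\cap\bar R_1|$ for every invertible $v$. This contradicts $\pi_5(\bar R_1)<1$.

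So Proposition \ref{kp} is available for $R=R_1$ acting on $U=U_1$. Let $X\le\G L(U)$ be the full preimage of the projective group that $N_G(R)$ induces on $U$. It is a $p'$-group, and $X_u$ is isomorphic to the stabilizer of the point $Ku$ in $X/K^*$. For $u\in U^\sharp$, put $u^*=u$ if $k=1$. If $k=2$, put $u^*=u\otimes u\psi$, where $\psi:U_1\to U_2$ is induced by an element of $G$ interchanging the factors. Then $G_{u^*}$ contains a copy of $(R_u)^k$, and has a subgroup of index at most $k$ that embeds in $(X_u)^k$. Hence, for all $u,u'\in U^\sharp$,
\begin{equation}\label{powers}
|R_{u'}|^k\ \hbox{ divides }\ h,\qquad h\ \hbox{ divides }\ k\,|X_u|^k.
\end{equation}
Since $k\le2$, it follows that {\it $|R_{u'}|$ divides $|X_u|$ for all $u,u'\in U^\sharp$}. By Proposition \ref{known}(i), $R$ is not semiregular, so $X$ has no regular orbit. We consider the two conclusions of Proposition \ref{kp}.

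\vspace{2mm}
\no{\bf Case (i). } Here $X\le\F_p^*\times S_l$ with $5\le l<p$. Choose $u$ with distinct coordinates. Then $X_u$ embeds in $\F_p^*$ and permutes the nonzero coordinates of $u$ semiregularly, so $|X_u|\le l$. But $u'=(1,\ldots,1,1-l)$ has $|R_{u'}|=(l-1)!/2>l$, a contradiction.

\vspace{2mm}
\no{\bf Case (ii). } Every $|R_{u'}|$ divides $s$. Adding the sizes of the $R$-orbits on $U^\sharp$, we see that $|R|$ divides $s(p^n-1)$. The last column of Table \ref{kptab} leaves two possibilities.

The first is $R=L_2(7)$ with $s=2$. This group contains a Frobenius group of order $21$, so an element of order $3$ fixes a nonzero vector, a contradiction.

The second is $R=2.A_6$ with $|U|=7^4$ and $s=3$. If $k=2$, then $h$ divides $18$ by (\ref{powers}), while $3^4$ divides $|N|$. So $9$ divides the orbit size, and hence divides $7^{16}-1$, which is false. If $k=1$, then $h=3$ and $|G|$ divides $3\cdot2400$. So all subgroups of order $3$ in $G$ lie in $R$, and there are $40$ of them. Each consists of matrices of determinant $1$, so it fixes at most $48$ nonzero vectors. They must cover $V^\sharp$, but $40\cdot48<2400$.

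\vspace{2mm}
No counterexample exists, and Theorem \ref{main} is proved. \hal

\begin{thebibliography}{99}

\bibitem{As} M. Aschbacher, On the maximal subgroups of the finite classical groups, {\it Invent. Math.} {\bf 76} (1984), 469--514.

\bibitem{BGLPS} J. Bamberg, M. Giudici, M.W. Liebeck, C.E. Praeger and J. Saxl, The classification of almost simple $\frac32$-transitive groups, {\it Trans. Amer. Math. Soc.} {\bf 365} (2013), 4257--4311.

\bibitem{BOS} A. Bernardi, A. Oneto and P. Santarsiero, Decomposition loci of tensors, arXiv:2407.18138.

\bibitem{GLPST} M. Giudici, M.W. Liebeck, C.E. Praeger, J. Saxl and P.H. Tiep, Arithmetic results on orbits of linear groups, {\it Trans. Amer. Math. Soc.} {\bf 368} (2016), 2415--2467.

\bibitem{Go} D.P.M. Goodwin, Regular orbits of linear groups with an application to the $k(GV)$-problem, I, II, {\it J. Algebra} {\bf 227} (2000), 395--432, 433--473.

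\bibitem{HP} Z. Halasi and K. Podoski, Every coprime linear group admits a base of size two, arXiv:1212.0199.

\bibitem{Hu} B. Huppert, {\it Endliche Gruppen I}, Springer, 1967.

\bibitem{KP} C. K\"ohler and H. Pahlings, Regular orbits and the $k(GV)$-problem, in {\it Groups and Computation III}, de Gruyter, 2001, 209--228.

\bibitem{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, The classification of $\frac32$-transitive permutation groups and $\frac12$-transitive linear groups, {\it Proc. Amer. Math. Soc.} {\bf 147} (2019), 5023--5037; arXiv:1412.3912.

\bibitem{P67} D.S. Passman, Solvable $\frac32$-transitive permutation groups, {\it J. Algebra} {\bf 7} (1967), 192--207.

\bibitem{P68} D.S. Passman, $p$-solvable doubly transitive permutation groups, {\it Pacific J. Math.} {\bf 26} (1968), 555--577.

\bibitem{Pbk} D.S. Passman, {\it Permutation Groups}, Benjamin, 1968.

\bibitem{P69} D.S. Passman, Exceptional $\frac32$-transitive permutation groups, {\it Pacific J. Math.} {\bf 29} (1969), 669--713.

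\bibitem{W} H. Wielandt, {\it Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
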